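\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bb}{\mathbf b}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fN}{\mathfrak N}

\begin{document}
\title[Reductive groups with finitely many K\"ahler-Einstein compactifications]{Reductive groups with finitely many K\"ahler-Einstein $\mathbb Q$-Fano compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all connected reductive groups $G$ for which only finitely many $\Q$-Fano $G$-compactifications admit (singular) K\"ahler-Einstein metrics. They are the semisimple groups, for which finiteness is due to Li and Li, together with $\C^*$, $SL_2\times\C^*$ and $SL_3\times\C^*$. For K-semistable compactifications the list is the same, with $SL_3\times\C^*$ removed. We also prove that every connected reductive group has a K\"ahler-Einstein $\Q$-Fano compactification.
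\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a connected complex reductive group of dimension $n$ and rank $r$. A \emph{$G$-compactification} is a normal projective $G\times G$-variety $M$ containing $G$ as an open orbit. It is \emph{$\Q$-Fano} if $-K_M$ is $\Q$-Cartier and ample, and in that case $M$ is klt \cite{AK}. We count compactifications up to equivariant isomorphism.

Fix a maximal torus of $G$, with cocharacter lattice $\fN$, and put $\mathfrak a=\fN\otimes\mathbb R$. Let $W$ be the Weyl group, $\Phi_+$ a set of positive roots, $2\rho$ their sum and $\mathfrak a_+^*$ the closed positive chamber. Let $\Xi$ be the relative interior of the cone spanned by $\Phi_+$. A $\Q$-Fano $G$-compactification is encoded by a $W$-invariant polytope $P\subset\mathfrak a^*$. Put $P_+=P\cap\mathfrak a^*_+$ and, for a $W$-invariant inner product,
$$\pi(y)=\prod_{\alpha\in\Phi_+}\langle\alpha,y\rangle^2,\qquad \bb(P_+)=\frac{\int_{P_+}y\,\pi\,dy}{\int_{P_+}\pi\,dy}.$$
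Delcroix \cite{Del2} showed that a smooth $M$ is K\"ahler-Einstein exactly when $\bb(P_+)\in2\rho+\Xi$. This was extended to singular $M$ in \cite{Del3,LTZ,LLW}; see Theorem \ref{criterion}. Using this condition, Li and Li proved the following.

\begin{theo}[{\cite[Theorem 1.2]{LL}}]\label{LLthm}
If $G$ is semisimple, then only finitely many $\Q$-Fano $G$-compactifications admit (singular) K\"ahler-Einstein metrics.
\end{theo}

They also observed that finiteness fails for the two-dimensional torus. The later work known to us concerns small rank. Lee, Park and Yoo \cite{LPY2} listed the Gorenstein K\"ahler-Einstein compactifications of semisimple groups of rank two, and Li and Zhou \cite{LZ} studied the strictly K-semistable ones in rank two. In this note we settle the finiteness problem for every reductive group.

\begin{theo}\label{main}
Let $G$ be a connected complex reductive group.
\begin{itemize}
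\item[(1)] At least one $\Q$-Fano $G$-compactification admits a (singular) K\"ahler-Einstein metric.
\item[(2)] The number of such compactifications is finite if and only if $G$ is semisimple or is isomorphic to one of
$$\C^*,\qquad SL_2(\C)\times\C^*,\qquad SL_3(\C)\times\C^*.$$
\item[(3)] The number of K-semistable $\Q$-Fano $G$-compactifications is finite if and only if $G$ is semisimple or is isomorphic to $\C^*$ or $SL_2(\C)\times\C^*$.
\end{itemize}
In each infinite case, infinitely many anticanonical volumes occur. So the number is also infinite up to isomorphism of varieties.
\end{theo}

\begin{rem}
The answer is not determined by the Lie algebra. The groups $GL_2$ and $GL_3$ have infinitely many K\"ahler-Einstein compactifications, while their finite covers $SL_2\times\C^*$ and $SL_3\times\C^*$ have finitely many. Also, the obvious candidate for (1) can fail: the wonderful compactification of $E_8$ is K-unstable (Remark \ref{E8}).
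\end{rem}

The finiteness statements are proved in Section 3. There we also extend Theorem \ref{LLthm} to all spherical homogeneous spaces $G/H$ with $N_G(H)/H$ finite. The main difficulty is existence, which needs a lower bound for a barycenter in every root system. This is Proposition \ref{key}, proved in Section 4. For the classical types we integrate by parts in Jacobi ensembles. For the exceptional types we prove a comparison principle, which reduces the bound to a few explicit sums over the positive roots. The compactifications are constructed in Section 5.

\section{Preliminary}

\subsection{Polytopes of $\Q$-Fano compactifications}
Let $U\subset\fN$ be a finite set of primitive dominant vectors. If the set
\begin{equation}\label{adm}
P=\{y\in\mathfrak a^*\,|\,(wu)(y)\le 1+2\rho(u),\ \forall u\in U,\ w\in W\}
\end{equation}
is bounded, we call it an \emph{admissible polytope}. Its positive part is cut out of $\mathfrak a_+^*$ by the inequalities with $w=1$. Those $u\in U$ which define facets will be called the \emph{normals} of $P$. They determine $P$. The next lemma is well known; compare \cite[Lemma 2.1]{LL} and \cite[Section 2.3]{LPY2}.

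\begin{lem}\label{dict}
Taking the polytope of $(M,-K_M)$ gives a bijection from $\Q$-Fano $G$-compactifications to admissible polytopes. Moreover $(-K_M)^n=c_G\int_{P_+}\pi\,dy$, where $c_G>0$ depends only on $G$.
\end{lem}
\begin{proof}
By \cite{AB,AK}, polarized $G$-compactifications $(M,L)$ correspond to full-dimensional $W$-invariant lattice polytopes. The $G\times G$-stable prime divisors $X_u$ correspond to the primitive dominant facet normals $u$, and the colors $D_i$ to the simple roots $\alpha_i$. If the facets are given by $u\le\lambda_u$, the semi-invariant rational section of $L$ of weight $\chi$ has divisor
$$\sum_u(\lambda_u-u(\chi))X_u+\sum_i\alpha_i^\vee(\chi)D_i.$$
The canonically linearized $-K_M$ has a section of weight $2\rho$ with divisor $\sum X_u+2\sum D_i$. Taking $\chi=2k\rho$, we see that $L=-kK_M$ if and only if $\lambda_u=k(1+2\rho(u))$ for all $u$. The volume formula is in \cite{Br89}.
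\end{proof}

\subsection{Criterion for K\"ahler-Einstein metrics}
Singular K\"ahler-Einstein metrics are understood in the sense of \cite{BBEGZ}, as in \cite{LL}.

\begin{theo}\label{criterion}
Let $M$ be a $\Q$-Fano $G$-compactification with polytope $P$. Then $M$ is K-semistable if and only if $\bb(P_+)\in2\rho+\overline\Xi$. It admits a singular K\"ahler-Einstein metric if and only if $\bb(P_+)\in2\rho+\Xi$.
\end{theo}
Delcroix \cite[Theorem 5.3]{Del3} proved that these two conditions characterize equivariant K-semistability and equivariant K-polystability. The equivariant notions agree with the usual ones by \cite{Zh}. K-polystability is equivalent to the existence of the metric by \cite{Be,LXZ}; see also \cite[Theorem 1.3 and Remark 1.4]{LLW}. In particular the ``fine'' condition on $P$ used in \cite{LTZ,LL} is not needed.

\subsection{Notation}
Let $Z$ be the identity component of the center of $G$, with $\mathfrak z\subset\mathfrak a$ the corresponding subspace, and put $\bar G=G/Z$. The projection $\bar\fN$ of $\fN$ to the semisimple part of $\mathfrak a$ is the cocharacter lattice of $\bar G$. When $\dim Z=1$ we fix a generator $\zeta$ of $\fN\cap\mathfrak z$. We then write $y=(x,t)$, where $x$ is the semisimple part of $y$ and $t=\zeta(y)$.

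The fundamental coweights are denoted by $\omega_j$, so that $\omega_j(y)$ is the coefficient of $\alpha_j$ in $y$. The longest element of $W$ is $w_0$. We often use that $\pi\,dy$ has radial density $s^{n-1}ds$ in polar coordinates centered at a $W$-fixed point.

\section{Finiteness of $\Q$-Fano $G$-compactifications}

\subsection{A bound for the normals}
The following is the usual estimate for the barycenter of a cone.

\begin{lem}\label{cone}
Let $v\in P$ be fixed by $W$. Let $\ell$ be an affine function with $\ell(v)=0$ and $\ell\le c$ on $P_+$. Then $\ell(\bb(P_+))\le\frac n{n+1}c$.
\end{lem}
\begin{proof}
On each ray from $v$, the mean of $\ell$ with respect to $s^{n-1}ds$ is $\frac n{n+1}$ times its value at the point where the ray leaves $P_+$.
\end{proof}

This gives a simple explicit form of the bound in \cite[Proposition 4.1]{LL}.

\begin{coro}\label{bound}
If $M$ is K-semistable, every normal $u$ of $P$ satisfies $2\rho(u)\le n$. In particular, a semisimple group has only finitely many K-semistable $\Q$-Fano compactifications.
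\end{coro}
\begin{proof}
Since $u\geq0$ on $\overline\Xi$, Theorem \ref{criterion} and Lemma \ref{cone} give
$$2\rho(u)\le u(\bb(P_+))\le\tfrac n{n+1}(1+2\rho(u)),$$
that is, $2\rho(u)\le n$. As $2\rho(\omega_j)>0$ for all $j$, this leaves finitely many possibilities for the semisimple part of $u$.
\end{proof}

\begin{rem}\label{E8}
The normals of the wonderful compactification of an adjoint group are the $\omega_j$. In $E_8$ one has $2\rho(\omega_4)=270>248=n$, so this Fano manifold is K-unstable.
\end{rem}

\subsection{The groups $SL_2\times\C^*$ and $SL_3\times\C^*$}

\begin{prop}\label{small}
The group $SL_2\times\C^*$ has finitely many K-semistable $\Q$-Fano compactifications. The group $SL_3\times\C^*$ has finitely many K\"ahler-Einstein ones.
\end{prop}
\begin{proof}
Let $G=SL_m\times\C^*$ with $m\in\{2,3\}$, and let $M$ be K-semistable. Write the normals as $u=\bar u+q\zeta$, with $\bar u$ in the coroot lattice and $q\in\mathbb Z$. By Corollary \ref{bound}, $\bar u$ lies in a fixed finite set. Averaging over $W$ shows that the range of $t$ on $P$ is the segment $P\cap\{x=0\}=[-h_-,h_+]$.

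\emph{Case 1. One of $\pm\zeta$ is a normal.} We may assume it is $\zeta$, so that $h_+=1$. Apply Lemma \ref{cone} with $v=(0,1)$ and $\ell=1-t$. Since $t(\bb(P_+))=0$, we get $1\le\frac n{n+1}(1+h_-)$, and so $h_-\ge1/n$. Evaluating any normal at $(0,1)$ and $(0,-h_-)$ gives $q\le n+1$ and $-qh_-\le n+1$. Hence $|q|\le n(n+1)$, and only finitely many $P$ occur.

\emph{Case 2. Every normal has $\bar u\ne0$.} We show that this is impossible for $m=2$, and that $M$ is not K\"ahler-Einstein for $m=3$. Choose normals $\bar u_\pm\pm q_\pm\zeta$, with $q_\pm>0$, whose facets contain the points $(0,\pm h_\pm)$. Let $w(x)$ be the length of the fibre of $P_+$ over $x$. On its support $w$ is concave and
$$w(x)\le L(x):=\sum_\pm\frac{1+2\rho(\bar u_\pm)-\bar u_\pm(x)}{q_\pm},\qquad w(0)=L(0).$$
Here $L$ is a positive multiple of $\mu-v(x)$, where $v$ is a convex combination of $\bar u_+$ and $\bar u_-$, and $\mu=1+2\rho(v)$. A nonzero dominant element of the coroot lattice has all its coefficients on the simple coroots at least $1$. Therefore $\mu\ge2m-1$.

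Consider a ray $x=s\hat x$ in the chamber, with $v(\hat x)=\mu$. Along it, $L-w$ is convex, nonnegative and zero at $s=0$, so it is nondecreasing. Also $L$ is a positive multiple of $1-s$. Thus $w/(1-s)$, extended by zero, is nonincreasing on $[0,1)$. Put $\bar n=m^2-1$. The mean of $s$ with respect to $s^{\bar n-1}w\,ds$ is then at most its mean with respect to $s^{\bar n-1}(1-s)\,ds$, which is $\bar n/(\bar n+2)$. Hence
$$v(\bb(P_+)-2\rho)\le\frac{\bar n\mu}{\bar n+2}-(\mu-1)=1-\frac{2\mu}{m^2+1}.$$
The right side is negative for $m=2$ and nonpositive for $m=3$. Since $v>0$ on $\Xi$, Theorem \ref{criterion} gives the claim.
\end{proof}

\subsection{Spherical homogeneous spaces}
Theorem \ref{LLthm} is the special case $(G\times G)/\mathrm{diag}(G)$ of the next statement, which is not used later.

\begin{prop}
Let $G/H$ be a spherical homogeneous space with $N_G(H)/H$ finite, and let $\epsilon>0$. Only finitely many $\Q$-Fano equivariant compactifications $X$ of $G/H$ have $\alpha$-invariant at least $\epsilon$. In particular, only finitely many are K-semistable.
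\end{prop}
\begin{proof}
We use standard facts from \cite{Ti}. We have $-K_X=\sum X_A+\sum m_DD$, where the $X_A$ are the $G$-stable prime divisors, the $D$ are the colors, and the integers $m_D>0$ depend only on $G/H$. Let $v_A$ and $v_D$ be the corresponding integral linear forms on the weight lattice. The $v_A$ lie in the valuation cone $\mathcal V$, which is strictly convex because $N_G(H)/H$ is finite. So the rational polyhedron
$$Q=\{\chi\,|\,v_D(\chi)\ge-m_D\ \forall D,\ \ v(\chi)\ge0\ \forall v\in\mathcal V\}$$
has nonempty interior, and it does not depend on $X$.

For rational $\chi\in Q$, let $f_\chi$ be the semi-invariant function of weight $\chi$, understood as a root of a rational function. The $\Q$-divisor $\sum X_A+\sum m_DD+\mathrm{div}f_\chi$ is effective and has coefficient $1+v_A(\chi)$ along $X_A$. Hence $0\le v_A\le1/\epsilon$ on $Q$, which leaves finitely many possible $v_A$. The valuations $v_A$ determine the anticanonical ring, and hence $X$. Finally, K-semistability implies $\alpha(X)\ge1/(\dim X+1)$ by \cite[Theorem 3.5]{FO}.
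\end{proof}

\section{Estimate of barycenter}

In this section the root system $\Phi$ is irreducible, $n$ is the dimension of the simple Lie algebra and $\theta$ is the highest root. We regard $B_2$ as $C_2$. In the standard coordinates of \cite{Bo}, put
$$u=\begin{cases}2e_1&\text{for }B_r\ (r\ge3)\text{ and }D_r\ (r\ge4),\\ \theta^\vee&\text{otherwise.}\end{cases}$$
The vector $u$ is dominant, lies in the coroot lattice and is fixed by $-w_0$. Let
$$\lambda=1+2\rho(u),\qquad\Delta=\{y\in\mathfrak a_+^*\,|\,u(y)\le\lambda\}.$$
Let $\bb^\sharp$ be the barycenter of $\Delta$ with respect to $(\lambda-u)\pi\,dy$. Let $\hat\bb$ be the barycenter of the simplex $F=\mathfrak a^*_+\cap\{u=1\}$ with respect to $\pi$. In polar coordinates we find
\begin{equation}\label{radial}
\bb(\Delta)=\frac{n\lambda}{n+1}\hat\bb,\qquad\bb^\sharp=\frac{n\lambda}{n+2}\hat\bb.
\end{equation}
In particular,
\begin{equation}\label{udir}
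u(\bb^\sharp)>u(2\rho)\iff n>2(\lambda-1).
\end{equation}

\begin{prop}\label{key}
For $A_1$ we have $\bb^\sharp=\frac9{10}\cdot2\rho$, and for $A_2$ we have $\bb^\sharp=2\rho$. For every other irreducible root system, $\bb^\sharp\in2\rho+\Xi$. In all cases $\bb(\Delta)\in2\rho+\Xi$.
\end{prop}

For $A_2$ and $G_2$ the last assertion is known \cite{Del3,LPY1}.

For $A_1$ and $A_2$ the vector $\hat\bb$ is a multiple of $\rho$ by symmetry, and $(n,\lambda)$ is $(3,3)$ and $(8,5)$ respectively. Then \eqref{radial} gives the stated values, as well as $\bb(\Delta)=\frac98\cdot2\rho$ and $\bb(\Delta)=\frac{10}9\cdot2\rho$. For the other types, the last assertion follows from the second by \eqref{radial}. It remains to prove that $\omega_j(\bb^\sharp)>\omega_j(2\rho)$ for all $j$.

For the classical types we use the vector fields
$$X_k=\sum_{i\le k}(1-x_i^2)\frac\partial{\partial x_i},$$
which are familiar from the loop equations of Jacobi ensembles. Put $S_k=x_1+\dots+x_k$, so that $\mathrm{div}X_k=-2S_k$. We also use the antisymmetric function
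\begin{equation}\label{phi}
\varphi(a,b)=\frac{1-ab}{a-b}=a+\frac{1-a^2}{a-b}=-b+\frac{1-b^2}{a-b}.
\end{equation}
On $\{-1<b<a<1\}$ it is convex in each variable separately.

\subsection{Type $A_{m-1}$, $m\ge4$}
Here $n=m^2-1$, $\lambda=2m-1$ and $\omega_k(2\rho)=k(m-k)$. We have $u=\omega_1+\omega_{m-1}$. So the cases $k=1$ and $k=m-1$ follow from \eqref{udir} and the symmetry $-w_0$.

Let $m=4$ and $k=2$. In the coordinates $a_i=\langle\alpha_i,y\rangle$, we have on $F$
$$\pi=a_1^2a_2^2a_3^2(a_2+a_1a_3)^2,\qquad\omega_2=\tfrac12(1+a_2).$$
Dirichlet's integral gives $a_2(\hat\bb)=175/429$. Hence $\omega_2(\bb^\sharp)=\frac{105}{17}\cdot\frac{302}{429}>4$.

Now let $m\ge5$ and $2\le k\le m-2$. Let $\E$ be the expectation for the probability measure proportional to $\prod_{i<j}(x_i-x_j)^2dx$ on $\{1>x_1>\dots>x_m>-1\}$. Put $c=S_m/m$, so that $\E c=0$. The map $x\mapsto\frac\lambda2(x_1-c,\dots,x_m-c)$ has fibres of length proportional to $\lambda-u$. So it sends this measure to a multiple of $(\lambda-u)\pi\,dy$ on $\Delta$.

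Let $a$ be the mean of $x_1,\dots,x_k$ and $a'$ the mean of the other coordinates. Put $d=a-a'$ and $\kappa=k/m$. Then
$$a=c+(1-\kappa)d,\qquad a'=c-\kappa d,\qquad m\,\E S_k=k(m-k)\E d.$$
Since $\omega_k(\bb^\sharp)=\frac\lambda2\E S_k$, we must show that $\E d>2m/(2m-1)$.

The field $X_k$ is tangent to the faces $x_1=1$ and $x_m=-1$, and the density vanishes on the other faces. By \eqref{phi}, its divergence with respect to our measure is
$$-2mS_k+2\sum_{i\le k<j}\varphi(x_i,x_j),$$
and this has expectation zero. Applying Jensen's inequality in each variable of $\varphi$, we get
\begin{equation}\label{A1}
\E d\ge\E\varphi(a,a')=\E\frac{1-c^2}d-(1-2\kappa)\E c+\kappa(1-\kappa)\E d.
\end{equation}
The same integration by parts for the field $cX_m$ gives $2m^2\E c^2=\E X_m(c)\le1$. By the Cauchy-Schwarz inequality,
$$\E d\cdot\E\frac{1-c^2}d\ge\big(\E\sqrt{1-c^2}\big)^2\ge(1-\E c^2)^2\ge1-\frac1{m^2}.$$
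Together with \eqref{A1}, this yields
$$(\E d)^2\ge\frac{m^2-1}{m^2-k(m-k)}\ge\frac{m^2-1}{m^2-2m+4}>\frac{4m^2}{(2m-1)^2}.$$
The last inequality is equivalent to $4m^3-19m^2+4m-1>0$, which holds for $m\ge5$.

\subsection{Types $B_r$, $C_r$ and $D_r$}
Let $\varepsilon=1$ for $B_r$ and $C_r$, let $\varepsilon=0$ for $D_r$, and put $m=2r+\varepsilon$. Then $n=m(m-1)/2$ and, up to a constant,
$$\pi=\prod_ix_i^{2\varepsilon}\prod_{i<j}(x_i^2-x_j^2)^2.$$
For $C_r$ we have $\lambda=m$ and $\Delta=\{x_1\le m\}$, and the $i$-th coordinate of $2\rho$ is $m+1-2i$. For $B_r$ and $D_r$ we have $\lambda=2m-3$ and $\Delta=\{x_1\le m-\frac32\}$, and the $i$-th coordinate of $2\rho$ is $m-2i$.

It suffices to prove $S_k(\bb^\sharp)>S_k(2\rho)$ for $1\le k<m/2$. Indeed, the $\omega_k$ are positive multiples of these $S_k$, except that $\omega_{r-1},\omega_r=\frac12(S_{r-1}\mp x_r)$ in type $D_r$. In that type $x_r(\bb^\sharp)=x_r(2\rho)=0$ by symmetry.

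The case $k=1$ follows from \eqref{udir}. The condition there reads $m>4$ for $C_r$, and $m^2-9m+16>0$ for $B_r$ and $D_r$, where $m\ge7$.

For $C_2$ and $k=2$, the mean of $x_1$ on $[0,1]^2$ with weight $\pi$ is $\frac{9/840}{8/525}=\frac{45}{64}$. Hence $S_2(\bb^\sharp)=\frac{11}{12}\cdot5\cdot\frac{45}{32}>6$.

From now on $m\ge7$ and $2\le k<m/2$. Rescale $\Delta$ to $\{x_1\le1\}$, and let $\E$ be the expectation for the probability measure proportional to $(1-x_1)\pi\,dx$. With $\sigma=\E S_k/k$, we must show that $\sigma>s$, where
$$s=\frac{m-k}m\quad(C_r),\qquad s=\frac{2(m-1-k)}{2m-3}\quad(B_r,\ D_r).$$
The density vanishes on all faces, except possibly that the symmetry $x_r\mapsto-x_r$ is not a wall in type $D_r$, where the whole chamber $x_{r-1}>|x_r|$ is used. So there are no boundary terms, and integrating the divergence of $X_k$ gives, by \eqref{phi},
\begin{align*}
\E\big[(2m-2)S_k+1+x_1\big]=\E\Big[&\sum_{i\le k}\frac{2\varepsilon}{x_i}+2\sum_{i\le k<j}\big(\varphi(x_i,x_j)+\varphi(x_i,-x_j)\big)\\&+4\sum_{i<j\le k}\varphi(x_i,-x_j)\Big].
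\end{align*}
For $|b|<a<1$ we have
$$\varphi(a,b)+\varphi(a,-b)=\frac{2a(1-b^2)}{a^2-b^2}\ge\frac2a,\qquad\varphi(a,-b)\ge1.$$
By Jensen's inequality, the right side of the identity is therefore at least $(2m-4k)k/\sigma+2k(k-1)$. Since $\E x_1=n/(n+2)$, we obtain
\begin{equation}\label{f}
f(\sigma)\ge-\frac{n+1}{k(n+2)},\qquad\text{where}\quad f(\sigma):=(m-1)\sigma-\frac{m-2k}\sigma-(k-1).
\end{equation}
The function $f$ is increasing, so it is enough to check that $-kf(s)>\frac{n+1}{n+2}$. Put $p=m-2k\ge1$ and $q=2k-1$. Note that $f(s)=k-(m-1)(1-s)-p(1-s)/s$.

For $B_r$ and $D_r$ we have $1-s=q/(2m-3)$, so
$$-f(s)>\frac{pq}{2p+q-1}-\frac12.$$
The right side is increasing in $p$. If $k\ge3$, it is at least $\frac12-\frac1{2k}\ge\frac1k$. If $k=2$, then $p\ge3$ and it is at least $\frac58>\frac1k$.

For $C_r$ the number $p$ is odd, and
$$-f(s)=\frac{kp}{k+p}-\frac km.$$
If $p\ge3$, this exceeds $\frac65-\frac12>\frac1k$. If $p=1$, then $k=r\ge3$ and $-kf(s)=k^3/((k+1)(2k+1))$. This exceeds $1$ for $k\ge4$. For $k=3$ it equals $\frac{27}{28}$, which is larger than $\frac{22}{23}=\frac{n+1}{n+2}$.

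\subsection{Exceptional types}
Normalize $\langle\theta,\theta\rangle=2$. Then $u=\langle\theta,\cdot\rangle$, and $u=\omega_{j_0}$ for one index $j_0$. We use the coordinates $a_j=\langle\alpha_j,y\rangle$ and write $\theta_j=\omega_j(\theta)$, so that $u=\sum\theta_ja_j$. On the open chamber put
\begin{equation}\label{Gamma}
g_j(y)=\frac{\partial\log\pi}{\partial a_j}=2\sum_{\alpha\in\Phi_+}\frac{\omega_j(\alpha)}{\langle\alpha,y\rangle},\qquad\Gamma_j(y)=\frac{u(y)g_j(y)}{\theta_j}.
\end{equation}
The function $g_j$ is convex and homogeneous of degree $-1$. The next lemma is a discrete maximum principle.

\begin{lem}\label{comparison}
Let $z$ be a point of the open chamber with $\Gamma_j(z)\ge n-1$ for all $j\ne j_0$. Then $\omega_j(\hat\bb)\ge\omega_j(z)/u(z)$ for all $j$.
\end{lem}
\begin{proof}
Since $\pi$ vanishes on the walls, $\int_{\mathfrak a_+^*}\partial_{a_j}(\pi e^{-u})\,dy=0$. In polar coordinates this reads $(n-2)!\int_Fg_j\pi=(n-1)!\,\theta_j\int_F\pi$. By Jensen's inequality,
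\begin{equation}\label{super}
g_j(\hat\bb)\le(n-1)\theta_j\quad\text{for all }j.
\end{equation}

Next we claim that $g_j$ is nondecreasing in the direction $\alpha_i$ whenever $i\ne j$. The derivative in this direction is
$$-2\sum_{\alpha\in\Phi_+}\frac{\omega_j(\alpha)\langle\alpha,\alpha_i\rangle}{\langle\alpha,y\rangle^2}.$$
The root $\alpha_i$ contributes nothing. The simple reflection $s_i$ permutes the other positive roots and preserves $\omega_j$. If $\langle\alpha,\alpha_i\rangle>0$, then $0<\langle s_i\alpha,y\rangle<\langle\alpha,y\rangle$. So each pair $\{\alpha,s_i\alpha\}$ contributes a nonnegative amount, and the claim follows.

Now scale $z$ so that $u(z)=1$, and let $t=\max_i\omega_i(z)/\omega_i(\hat\bb)$. Suppose that $t>1$. The ratio at $j_0$ equals $1$, so the maximum is attained at some $j\ne j_0$. Then $t\hat\bb-z$ is a nonnegative combination of the $\alpha_i$ with $i\ne j$. By the claim and \eqref{super},
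$$(n-1)\theta_j\le g_j(z)\le g_j(t\hat\bb)=t^{-1}g_j(\hat\bb)<(n-1)\theta_j,$$
which is a contradiction.
\end{proof}

By \eqref{radial} and Lemma \ref{comparison}, it is enough to find one point $z$ such that
\begin{equation}\label{cert}
\Gamma_j(z)\ge n-1\quad(j\ne j_0),\qquad R:=\min_j\frac{\omega_j(z)}{\omega_j(2\rho)}>\tau:=\frac{(n+2)u(z)}{n\lambda}.
\end{equation}
With the numbering of \cite{Bo}, we choose $z$ as follows. Recall that $u(z)=\omega_{j_0}(z)$ and $\lambda=1+\omega_{j_0}(2\rho)$.
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.2}\setlength{\tabcolsep}{3pt}
\begin{tabular}{c|c|l|l|l}
&$j_0$&$a_j(z)$&$\omega_j(z)$&$\omega_j(2\rho)$\\\hline
$G_2$&2&$1,3$&$15,9$&$10,6$\\
$F_4$&1&$13,6,5,8$&$80,147,208,112$&$16,30,42,22$\\
$E_6$&2&$7,7,5,3,5,7$&$42,57,77,107,77,42$&$16,22,30,42,30,16$\\
$E_7$&1&$29,21,11,17,20,24,33$&$342,489,655,957,753,529,281$&$34,49,66,96,75,52,27$\\
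$E_8$&8&$27,23,22,20,19,17,11,30$&$935,1376,1843,2729,$&$92,136,182,270,$\\
&&&$\quad2219,1690,1144,587$&$\quad220,168,114,58$
\end{tabular}
\end{center}
Each $\Gamma_j(z)$ is a sum of at most $120$ explicit rational numbers, given by \eqref{Gamma}. The next table lists the values. The numbers $\Gamma_j(z)$ and $R$ are rounded down, $\tau$ is rounded up, and $*$ marks the position $j_0$.
\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|c|c}
&$n-1$&$\Gamma_j(z)$&$R$&$\tau$\\\hline
$G_2$&13&$14.9,\ *$&1.500&1.470\\
$F_4$&51&$*,\ 52.8,\ 54.6,\ 53.4$&4.900&4.887\\
$E_6$&77&$78.3,\ *,\ 77.8,\ 77.8,\ 77.8,\ 78.3$&2.547&2.542\\
$E_7$&132&$*,\ 134.2,\ 132.9,\ 132.7,\ 133.3,\ 133.7,\ 132.5$&9.924&9.919\\
$E_8$&247&$249.0,\ 248.6,\ 248.1,\ 247.3,\ 247.6,\ 248.0,\ 247.4,\ *$&10.035&10.030
\end{tabular}
\end{center}
Thus \eqref{cert} holds in all five cases, and Proposition \ref{key} is proved. \qed

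\begin{rem}
The sums for $E_r$ can be organized as follows. Put $p_1=0$, $p_2=a_1$, $p_i=p_{i-1}+a_i$ for $3\le i\le r$, and $\eta=a_2-p_2-p_3$. The linear forms $\langle\alpha,y\rangle$, $\alpha\in\Phi_+$, are
$$p_j-p_i\ (i<j),\qquad\eta+\sum_{i\in I}p_i\ (|I|=3),\qquad2\eta+\sum_{i\in I}p_i\ (|I|=6),$$
together with $3\eta+p_i+\sum_jp_j$ when $r=8$. Euler's identity $\sum a_jg_j=n-r$ gives a check on the arithmetic.
\end{rem}

\section{Application to reductive groups}

Let $\Phi_1,\dots,\Phi_l$ be the irreducible components of the root system of $G$. Let $u_i$, $\lambda_i$, $n_i$, $\Delta_i$, $\bb_i^\sharp$ be the corresponding data from Section 4, and let $x_i$ now denote the component of $y$ in the span of $\Phi_i$. Since $u_i$ lies in the coroot lattice, it lies in $\fN$.

For an integer $d\ge1$, the inequality attached to $u_i/d$ in \eqref{adm} is $u_i\le d+2\rho(u_i)$. It cuts out the dilate of $\Delta_i$ by the factor $1+(d-1)/\lambda_i\ge1$. Such dilations preserve $2\rho+\Xi$. Let $\Delta_i'$ be the simplex obtained in this way from the primitive vector of $\fN$ on the ray of $u_i$. By Proposition \ref{key}, it satisfies the K\"ahler-Einstein condition of Theorem \ref{criterion} for $\Phi_i$. This condition is preserved under products of polytopes.

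\subsection{Existence, and centers of dimension at least two}

\begin{prop}\label{exist}
Every $G$ has a K\"ahler-Einstein $\Q$-Fano compactification. If $\dim Z\ge2$, such compactifications occur with infinitely many volumes.
\end{prop}
\begin{proof}
Choose a basis $\zeta_1,\dots,\zeta_k$ of $\fN\cap\mathfrak z$, and let $Q\subset\mathfrak z^*$ be given by $|\zeta_j|\le1$ for all $j$. Then $P_+=Q\times\prod_i\Delta_i'$ is the positive part of an admissible polytope, and $\bb(P_+)\in2\rho+\Xi$. If $k\ge2$, we may replace $\zeta_2$ by $\zeta_1+q\zeta_2$ for any integer $q\ge1$. The volume is then divided by $q$.
\end{proof}

\subsection{Centers of dimension one}

\begin{prop}\label{one}
Suppose that $\dim Z=1$ and that $G$ is not isomorphic to $\C^*$, $SL_2\times\C^*$ or $SL_3\times\C^*$. Then K\"ahler-Einstein $\Q$-Fano $G$-compactifications occur with infinitely many volumes. For $SL_3\times\C^*$, the same holds for K-semistable compactifications.
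\end{prop}
\begin{proof}
We use two facts about lattices. First, if $\bar u$ is primitive in $\bar\fN$, the numbers $q$ with $\bar u+q\zeta\in\fN$ form a coset of $\mathbb Z$, and all these lifts are primitive in $\fN$. Second, $-w_0$ preserves $\fN$ and sends $\zeta$ to $-\zeta$.

In each case below, $q$ runs through the positive elements of a coset of $\mathbb Z$. The polytopes differ only by a rescaling of $t$, and their volumes are proportional to $1/q$.

\emph{Case 1. Some component, say $\Phi_1$, is not of type $A_1$ or $A_2$, or is of type $A_1$ with $u_1/2\in\bar\fN$.}
Let $\bar u=u_1/d$ be primitive in $\bar\fN$, and let $\bar u+q\zeta\in\fN$. Applying $-w_0$ shows that $\bar u-q\zeta\in\fN$. Hence
\begin{equation}\label{bipyramid}
P_+=\{(x_1,t)\,|\,\bar u(x_1)+q|t|\le1+2\rho(\bar u)\}\times\prod_{i\ge2}\Delta_i',
\end{equation}
with $x_1$ dominant, is the positive part of an admissible polytope. The fibre over $x_1$ in the first factor has length proportional to $1+2\rho(\bar u)-\bar u(x_1)$. So the barycenter of this factor is
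$$\Big(\big(1+\tfrac{d-1}{\lambda_1}\big)\bb_1^\sharp,\ 0\Big).$$
It satisfies the K\"ahler-Einstein condition by Proposition \ref{key}. In type $A_1$ we use here that $d=2$ and $\frac43\cdot\frac9{10}>1$.

\emph{Case 2. Case 1 does not apply, and $l\ge2$.}
Every $u_i$ is now primitive in $\bar\fN$. In type $A_2$ this holds because a simple root takes the value $1$ on $u_i$. For an integer $q\ge1$, put $A=q(n_2+1)$ and $B=q(n_1+1)$. The vectors $u_1+\lambda_1A\zeta$ and $u_2-\lambda_2B\zeta$ are primitive in $\fN$. They define
$$P_+=\big\{(x_1,x_2,t)\,\big|\,x_1\in(1-At)\Delta_1,\ x_2\in(1+Bt)\Delta_2,\ -\tfrac1B\le t\le\tfrac1A\big\}\times\prod_{i\ge3}\Delta_i'.$$
The marginal density of $t$ is proportional to $\psi(t)=(1-At)^{n_1}(1+Bt)^{n_2}$. Since $(n_1+1)A=(n_2+1)B$, we have
$$\frac d{dt}\big[(1-At)^{n_1+1}(1+Bt)^{n_2+1}\big]=-(n_1+n_2+2)AB\,t\,\psi(t).$$
So $t$ has mean zero. Given $t$, the means of $x_1$ and $x_2$ are $(1-At)\bb(\Delta_1)$ and $(1+Bt)\bb(\Delta_2)$. The barycenter of the first factor is therefore $(\bb(\Delta_1),\bb(\Delta_2),0)$, and Proposition \ref{key} applies.

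\emph{Case 3. $\bar G=PGL_3$.}
Let $\omega_1+q\zeta\in\fN$. Its image under $-w_0$ is $\omega_2-q\zeta$. These two primitive vectors define
$$P_+=\{(x,t)\,|\,x\text{ dominant},\ \omega_1(x)+qt\le3,\ \omega_2(x)-qt\le3\}.$$
This set is invariant under $-w_0$, so $t$ has mean zero. The fibre over $x$ has length $(6-u_1(x))/q$. As $\lambda_1=5$, the mean of $x$ is $\frac65\bb_1^\sharp=\frac65\cdot2\rho$, which lies in $2\rho+\Xi$.

If none of the three cases applies, then $\bar G$ is trivial, $SL_2$ or $SL_3$. It is then simply connected, so the isogeny $[G,G]\to\bar G$ is an isomorphism and $G\cong\bar G\times\C^*$. These are the excluded groups.

Finally let $G=SL_3\times\C^*$. The polytopes \eqref{bipyramid} with $\bar u=u_1$ and $q\in\mathbb Z_{>0}$ have barycenter $(\bb_1^\sharp,0)=2\rho$. By Theorem \ref{criterion} the corresponding compactifications are K-semistable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
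Part (1) is contained in Proposition \ref{exist}. The only compactification of $\C^*$ is $\mathbb P^1$. The other finiteness statements in (2) and (3) follow from Corollary \ref{bound} and Proposition \ref{small}, because K\"ahler-Einstein compactifications are K-semistable. In all remaining cases, Propositions \ref{exist} and \ref{one} give compactifications with infinitely many volumes.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} V. Alexeev and M. Brion, \textit{Stable reductive varieties II: Projective case}, Adv. Math., \textbf{184} (2004), 380-408.

\bibitem{AK} V. Alexeev and L. Katzarkov, \textit{On K-stability of reductive varieties}, Geom. Funct. Anal., \textbf{15} (2005), 297-310.

\bibitem{Be} R. Berman, \textit{K-polystability of $\Q$-Fano varieties admitting K\"ahler-Einstein metrics}, Invent. Math., \textbf{203} (2016), 973-1025.

\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \textit{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math., \textbf{751} (2019), 27-89.

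\bibitem{Bo} N. Bourbaki, \textit{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

\bibitem{Br89} M. Brion, \textit{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J., \textbf{58} (1989), 397-424.

\bibitem{Del2} T. Delcroix, \textit{K\"ahler-Einstein metrics on group compactifications}, Geom. Funct. Anal., \textbf{27} (2017), 78-129.

\bibitem{Del3} T. Delcroix, \textit{K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er., \textbf{53} (2020), 615-662.

\bibitem{FO} K. Fujita and Y. Odaka, \textit{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J., \textbf{70} (2018), 511-521.

\bibitem{LPY1} J.-H. Lee, K.-D. Park and S. Yoo, \textit{K\"ahler-Einstein metrics on smooth Fano symmetric varieties with Picard number one}, arXiv:2011.12551.

\bibitem{LPY2} J.-H. Lee, K.-D. Park and S. Yoo, \textit{K-stability of Gorenstein Fano group compactifications with rank two}, arXiv:2203.11058.

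\bibitem{LL} Y. Li and Z. Li, \textit{Finiteness of $\Q$-Fano compactifications of semisimple group with K\"ahler-Einstein metrics}, arXiv:2006.01998.

\bibitem{LLW} Y. Li, Z. Li and F. Wang, \textit{Weighted K-stability of $\Q$-Fano spherical varieties}, arXiv:2208.02708.

\bibitem{LTZ} Y. Li, G. Tian and X. Zhu, \textit{Singular K\"ahler-Einstein metrics on $\Q$-Fano compactifications of Lie groups}, arXiv:2001.11320.

\bibitem{LZ} Y. Li and B. Zhou, \textit{K-stability and polystable degenerations of polarized spherical varieties}, arXiv:2111.04269.

\bibitem{LXZ} Y. Liu, C. Xu and Z. Zhuang, \textit{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math., \textbf{196} (2022), 507-566.

\bibitem{Ti} D. Timashev, \textit{Homogeneous spaces and equivariant embeddings}, Encyclopaedia of Mathematical Sciences, \textbf{138}, Springer, 2011.

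\bibitem{Zh} Z. Zhuang, \textit{Equivariant K-stability and optimal destabilization}, Invent. Math., \textbf{226} (2021), 195-223.
\end{thebibliography}
\end{document}
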